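\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\title{Rational balls whose 3-handles are invisible to homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rational homology balls that Fintushel--Stern and Akbulut--Larson found for Brieskorn spheres need 3-handles for a homological reason: the first homology of the boundary does not surject onto that of the ball. We show that 3-handles can be unavoidable when there is no such reason. For every $n$ we construct a rational homology sphere that bounds a smooth rational homology ball with surjective map on first homology, although every rational homology ball it bounds needs at least $n$ 3-handles. It follows that bounding a rational homology ball without 3-handles is not an invariant of integral homology cobordism. This is a negative answer to the version for rational homology spheres of a slice--ribbon question of Daemi, Lidman, Vela-Vick and Wong. The obstruction is a triple cup product with twisted coefficients, and it also applies to topological balls.
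\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

When a 3-manifold bounds a rational homology ball, one would like to know whether the ball can be built from handles of index at most two. Sometimes it cannot. Fintushel and Stern \cite{FS} showed that $\Sigma(2,3,7)$ bounds a rational homology ball but no integral one. Akbulut and Larson \cite{AL} found infinite families of Brieskorn spheres with this property, and further examples are due to \c{S}avk \cite{Savk} and Simone \cite{Simone}. As is pointed out in \cite{AL}, all the rational homology balls bounded by these manifolds have 3-handles. The reason is homological. A connected 4-manifold $X$ with connected boundary and $h$ 3-handles is built from its boundary using $h$ 1-handles and handles of other indices, so $H_1(X,\partial X;\Z)$ is generated by $h$ elements. In the examples above this group is never zero.

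It is natural to ask whether homology is the only thing that can force 3-handles. Daemi, Lidman, Vela-Vick and Wong \cite{DLVW} ask whether an integral homology sphere that bounds an integral homology ball must bound one without 3-handles. This is the analogue for 3-manifolds of the slice--ribbon conjecture. A rational homology ball $X$ bounded by an integral homology sphere is an integral homology ball exactly when $H_1(\partial X;\Z)\to H_1(X;\Z)$ is onto. So the question makes sense for any rational homology sphere: if it bounds a rational homology ball for which this map is onto, does it bound one without 3-handles? We show that the answer is no, by an arbitrarily large margin.

For a compact connected 4-manifold $X$ with connected boundary, let $r(X)$ be the least number of elements that generate $\pi_1(X)$ together with the image of $\pi_1(\partial X)$. Every handle decomposition of $X$ has at least $r(X)$ 3-handles.

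\begin{theorem}\label{main}
For every $n\geq 1$ there is a rational homology sphere $Y_n$ with the following properties.
\begin{enumerate}
\item $Y_n$ bounds a smooth rational homology ball $W_n$ such that $H_1(Y_n;\Z)\to H_1(W_n;\Z)$ is onto.
\item Every rational homology ball $X$ bounded by $Y_n$, smooth or topological, has $r(X)\geq n$. In particular, every handle decomposition of $X$ has at least $n$ 3-handles.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cobordism}
There is a smooth integral homology cobordism from $Y_n$ to a 3-manifold that bounds a smooth rational homology ball without 3-handles.
\end{corollary}

So the 3-handles in Theorem \ref{main} cannot be detected by any invariant of integral homology cobordism. To our knowledge these are the first examples in which 3-handles are unavoidable for a reason that is not homological. Aceto, Golla and Lecuona \cite{AGL} used Casson--Gordon invariants to bound the number of handles of a rational homology ball from below. Our argument also uses these invariants, but only as a first step.

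The group $H_1(Y_n;\Z)$ has 2-torsion and 3-torsion, and the proof uses both. We therefore do not settle the question in the form in which it was originally asked.

\begin{question}[\cite{DLVW}]
Does every integral homology sphere that bounds an integral homology ball bound one without 3-handles?
\end{question}

Here is an outline of the proof. We glue a twisted interval bundle over a non-orientable 3-manifold to a disk bundle over $\#^4\mathbb{RP}^2$, along a surface that covers the base three times. The result is a rational homology ball $W$ whose fundamental group maps onto the symmetric group $S_3$. The boundary reaches only a subgroup of order two, and this defect disappears on abelianizing. The use of twisted interval bundles goes back to Kawauchi's proof that strongly negative-amphicheiral knots are rationally slice \cite{Kawauchi}.

The boundary of $W$ carries three cohomology classes mod 3, two of them twisted by a sign, whose cup product is not zero. They cannot all extend over any filling. We tie knots into the boundary, in a way that preserves the construction, so that Casson--Gordon signatures exclude most other classes from extending. A dimension count then shows that a rational homology ball with $r=0$ would have to carry all three. Connected sums give the unbounded statement.

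Several of these ideas have precedents. Park and Powell \cite{PP} use triple products to obstruct a knot from being homotopy ribbon, and Freedman and Krushkal \cite{FK} study a related triple form on rational homology spheres. Controlling which characters extend by tying in knots with signatures of very different sizes is a standard device in knot concordance; see \cite{Litherland}, \cite{CHL}, and for a recent use of infection to restrict cobordisms \cite{IIKM}.

We prove Theorem \ref{main} in Section \ref{proof}. In Section \ref{handles} we prove Corollary \ref{cobordism} and count the 3-handles of $W_n$.

\section{Proof of Theorem 1}\label{proof}

Homology has integer coefficients unless we say otherwise, and $\F=\Z/3$. A \emph{character} of a space is a homomorphism from its fundamental group to $\Q/\Z$, and we regard $\Z/p$ as a subgroup of $\Q/\Z$. We often use the fact that a group is not the union of two proper subgroups.

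\subsection*{The rational balls}
Let $G\cong S_3$ be generated by involutions $\sigma$ and $\tau$ whose product $\varphi=\sigma\tau$ has order three. Let $\Sigma=\#^4\mathbb{RP}^2$, and map
\[
\pi_1(\Sigma)=\langle y_1,\dots,y_4\mid y_1^2y_2^2y_3^2y_4^2\rangle
\]
onto $G$ by $y_1\mapsto\sigma$ and $y_2,y_3,y_4\mapsto\tau$. The associated cover $F$ is a closed orientable surface of genus seven. The group $G$ acts freely on $F$, and $\sigma$ and $\tau$ reverse orientation. Let $G$ act on $D^2\subset\C$ with $\sigma$ as complex conjugation and $\tau$ as reflection in the line through $e^{i\pi/3}$. Then
\[
B=(F\times D^2)/G
\]
is an orientable 4-manifold and a disk bundle over $\Sigma$.

A \emph{page} is a compact connected oriented 3-manifold $M$ with $\partial M=F$, together with a free orientation-reversing involution that extends $\sigma$. We call this involution $\sigma$ too. Let $E=\{e^{i\theta}:|\theta|\leq\pi/6\}$. The translates of $E$ under $G$ are three disjoint arcs, so $(F\times E)/\sigma$ lies in $\partial B$. Define
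\[
W(M)=B\cup_{(F\times E)/\sigma}(M\times E)/\sigma .
\]
This is a smooth orientable 4-manifold. The rest of $\partial B$ is $(F\times e^{i\pi/3}E)/\tau$, the twisted interval bundle over $F/\tau$. Hence the boundary of $W(M)$ is
\[
Y(M)=M/(x\sim\tau x\text{ for }x\in F).
\]

The manifold $W(M)$ has the double cover
\[
\widetilde W=(F\times D^2)/\varphi\ \cup\ M\times E .
\]
Let $w\in H^1(Y(M);\Z/2)$ classify its boundary $\widetilde Y$. The class $w$ is not zero, and it vanishes on $M$. The manifold $\widetilde Y$ consists of two copies of $M$ glued by $\tau$ and exchanged by the deck transformation. Write $\F_w$ for the coefficients $\F$ twisted by the sign $w$. For an odd prime $p$, the Mayer--Vietoris sequence of $\widetilde Y$ shows that restriction to $M$ gives identifications
\begin{equation}\label{restrict}
\begin{aligned}
H^1(Y(M);\Z/p)&=\{u\in H^1(M;\Z/p):\tau(u|_F)=u|_F\},\\
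H^1(Y(M);\F_w)&=\{u\in H^1(M;\F):\tau(u|_F)=-u|_F\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{construction}
Let $M$ be a page, $W=W(M)$ and $Y=Y(M)$.
\begin{enumerate}
\item The map $H_1(Y)\to H_1(W)$ is onto. If $Y$ is a rational homology sphere, then $W$ is a rational homology ball.
\item A character of $Y$ whose restriction to $M$ is $\sigma$-invariant extends over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\pi_1(W)$ is the pushout of $\pi_1(\Sigma)$ and $\pi_1(M/\sigma)$ over $\pi_1(F/\sigma)$. The group $\pi_1(Y)$ is generated by the images of $\pi_1(M)$ and $\pi_1(F/\tau)$.

(1) Suppose a character of $W$ vanishes on $Y$. On $\pi_1(\Sigma)$ it factors through $G$ and kills $\tau$, so it is zero there. It is then zero on $\pi_1(F/\sigma)$ and on $\pi_1(M)$, which generate $\pi_1(M/\sigma)$. So the character is zero, and $H_1(Y)\to H_1(W)$ is onto. It follows that $b_3(W)=0$, and that $b_1(W)=0$ if $Y$ is a rational homology sphere. Finally
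\[
\chi(W)=\chi(\Sigma)+\chi(M/\sigma)-\chi(F/\sigma)=-2-3+6=1,
\]
so in that case $b_2(W)=0$.

(2) Let $\psi$ be such a character. Its restriction to $F$ is invariant under $\sigma$ and $\tau$. Since $H^2(G;\Q/\Z)=0$, this restriction extends to $\Sigma$. By adding the sign character of $G$ if necessary, we make the extension agree with $\psi$ on $F/\tau$. Since $H^2(\Z/2;\Q/\Z)=0$, the character $\psi|_M$ extends to $M/\sigma$. By adding the orientation character if necessary, we make this extension agree with the previous one on $F/\sigma$. Together they define a character of $W$ that restricts to $\psi$.
\end{proof}

\subsection*{Choosing the page}
Let $\HH=H^1(F;\F)$, with its cup product form and its action of $G$. Call a class \emph{even} or \emph{odd} if $\sigma$ acts on it by $1$ or $-1$. Since $\sigma$ reverses orientation, the even and odd classes form complementary Lagrangians $\HH^+$ and $\HH^-$, each of dimension seven. In the same way, the first cohomology mod 3 of the genus three surface $\widetilde\Sigma=F/\varphi$ splits into even and odd Lagrangians of dimension three.

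Let $\pi\colon F\to\widetilde\Sigma$ be the quotient map, and let $\omega\in H^1(\widetilde\Sigma;\F)$ classify this cyclic cover. The class $\omega$ is odd, and it spans the kernel of $\pi^*$. Choose independent even classes $\beta_0,\beta_0'$ on $\widetilde\Sigma$ with $\beta_0\cup\omega=\beta_0'\cup\omega=0$. Choose an odd class $\gamma_0$ with $\beta_0\cup\gamma_0\neq0$. Put
\[
\beta=\pi^*\beta_0,\qquad \beta'=\pi^*\beta_0',\qquad \gamma=\pi^*\gamma_0 .
\]
These classes are $\varphi$-invariant, $\beta$ and $\beta'$ are independent, and $\gamma\neq0$.

We need one more invariant class. Let $T=(F\times S^1)/\varphi$, the boundary of $(F\times D^2)/\varphi$. It fibers over the circle with fiber $F$. It is also an oriented circle bundle over $\widetilde\Sigma$, and this bundle is trivial because its Euler class is torsion. Let $m$ be a circle fiber. A $\varphi$-invariant class $u\in\HH$ extends to a class $\hat u\in H^1(T;\F)$, uniquely up to a multiple of the class dual to $F$. Since $m$ meets $F$ three times with the same sign, $e(u)=\hat u(m)\in\F$ is well defined. The homomorphism $e$ is not zero, because the bundle is trivial, and it vanishes on classes pulled back from $\widetilde\Sigma$. Also $e(\sigma u)=-e(u)$, because $\sigma$ reverses $m$. So we can choose an odd $\varphi$-invariant class $\alpha$ with $e(\alpha)\neq0$. It is independent of $\gamma$.

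\begin{lemma}\label{lagrangian}
There is a $\sigma$-invariant Lagrangian $L=L^+\oplus L^-\subset\HH$ such that
\begin{enumerate}
\item $\dim L^+=3$ and $\beta\in L^+$;
\item the $\varphi$-invariant classes in $L^-$ are exactly the span of $\alpha$ and $\gamma$;
\item $\{u\in L:\tau u=-u\}$ has dimension at least four.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of $\pi_*\colon H_1(F;\F)\to H_1(\widetilde\Sigma;\F)$ is the kernel of $\omega$. By Poincar\'e duality and $\beta_0\cup\omega=0$, the class $\beta_0$ is the transfer of some $y\in\HH$. Hence
\[
\beta=(1+\varphi+\varphi^2)y=(\varphi-1)^2y .
\]
Let $x_0=(\varphi-1)y$ and $x=(x_0-\sigma x_0)/2$. The class $x$ is odd. Using $\varphi\sigma=\sigma\varphi^{-1}$ we find that $x$ lies in the image of $\varphi-1$ and that $(\varphi-1)x=\beta$. In the same way there is an odd class $x'$ in the image of $\varphi-1$ with $(\varphi-1)x'=\beta'$.

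Let $L^-$ be the span of $\alpha,\gamma,x,x'$. Applying $\varphi-1$ shows that these classes are independent and that (2) holds. Let $L^+$ be the annihilator of $L^-$ in $\HH^+$. It has dimension three, and $L=L^+\oplus L^-$ is Lagrangian. The image of $\varphi-1$ is orthogonal to the $\varphi$-invariant classes. The classes $\beta$ and $\beta'$ lie in both of these subspaces, and each of $\alpha,\gamma,x,x'$ lies in one of them. So $\beta,\beta'\in L^+$, which proves (1). Since $\tau=\sigma\varphi$,
\[
\tau(x+\beta)=\sigma(x+2\beta)=-x+2\beta=-(x+\beta).
\]
Thus $\tau$ negates the independent classes $\alpha$, $\gamma$, $x+\beta$ and $x'+\beta'$ of $L$.
\end{proof}

Fix such an $L$. Call a page $M$ \emph{good} if
\begin{enumerate}
\item[(a)] $H_1(M,F)\cong\Z/3$, with $\sigma$ acting trivially;
\item[(b)] the image of $H^1(M;\F)\to\HH$ is $L$;
\item[(c)] $Y(M)$ is a rational homology sphere.
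\end{enumerate}

\begin{lemma}\label{exists}
There is a good page.
\end{lemma}

\begin{proof}
Consider the free orientation-reversing involution $(z,\zeta)\mapsto(-z,\bar\zeta)$ of $S^1\times D^2$. It exchanges the circles $S^1\times\{\pm i/2\}$. Let $q_1,q_2$ be their counterclockwise meridians, and let $h$ be the class of the $S^1$ factor. The involution fixes $h$ and sends $q_1$ to $-q_2$. Surgery on the two circles with slopes $3q_1+h$ and $-3q_2+h$ gives a manifold $Q$ with a free orientation-reversing involution $\sigma$, and
\[
H_1(Q)=\langle h,q_1,q_2\mid 3q_1+h,\ -3q_2+h\rangle .
\]
The boundary carries $h$ and $q_1+q_2$. So $H_1(Q,\partial Q)\cong\Z/3$ is generated by $q_1=-q_2$, and $\sigma$ acts trivially on it.

Attach three 1-handles to $Q/\sigma$ and let $M$ be the orientation cover of the result. Then $\partial M/\sigma$ is a non-orientable surface of Euler characteristic $-6$. Any identification of it with $F/\sigma$ makes $M$ a page satisfying (a). For odd $p$, the even part of $H^1(M;\Z/p)$ has dimension four: one from $Q$ and three from the 1-handles. By (a), its image $L_p^+$ in $H^1(F/\sigma;\Z/p)$ has dimension three if $p=3$ and four if $p=5$. The full image $L_p$ of $H^1(M;\Z/p)$ in $H^1(F;\Z/p)$ is a $\sigma$-invariant Lagrangian. So it is the sum of $L_p^+$ and the annihilator of $L_p^+$ among the odd classes.

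Every automorphism of $H_1(F/\sigma)\cong\Z^7\oplus\Z/2$ that preserves the mod 2 intersection form is induced by a diffeomorphism \cite{MP,GP}. This applies to the sum of the identity of $\Z/2$ and any matrix in $SL_7(\Z)$ that is congruent to the identity mod 2. Since $SL_7(\Z)\to SL_7(\Z/30)$ is onto, we can choose the identification so that $L_3^+$ and $L_5^+$ are any subspaces of the above dimensions. We take $L_3^+=L^+$, which gives (b).

To choose $L_5^+$, write $H^1(F;\Z/5)=\HH_0\oplus\HH_1$, where $\HH_0$ is the fixed space of $\varphi$ and $\HH_1$ is its orthogonal complement. These have dimensions six and eight. Take $L_5^+$ to be the even part $\HH_1^+$ of $\HH_1$, so that $L_5=\HH_1^+\oplus\HH_0^-$. A vector of $\HH_1^+$ fixed by $\tau$ is fixed by $\varphi$, so it is zero. On $\HH_0^-$ we have $\tau=\sigma=-1$. Hence $\tau$ fixes no nonzero vector of $L_5$. By (a), $H^1(M;\Z/5)$ injects into $H^1(F;\Z/5)$. So $H^1(Y(M);\Z/5)=0$ by \eqref{restrict}, which gives (c).
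\end{proof}

The next lemma collects everything we need to know about good pages.

\begin{lemma}\label{properties}
Let $M$ be a good page and $Y=Y(M)$.
\begin{enumerate}
\item If a character $\psi$ of $Y$ satisfies $\sigma(\psi|_M)=\pm\psi|_M$, then it extends over $W(M)$.
\item We have $\dim H^1(Y;\F)\leq8$ and $5\leq\dim H^1(Y;\F_w)\leq8$.
\item There are a plane $D$ and a line $\ell$ in $H^1(Y;\F_w)$ such that every class $u$ with $\sigma(u|_M)=\pm u|_M$ lies in $D\cup\ell$.
\item There is a class $b\in H^1(Y;\F)$ that extends to a character of $W(M)$, such that the form $(u,u')\mapsto\langle b\cup u\cup u',[Y]\rangle$ is nondegenerate on $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose $\sigma(\psi|_M)=-\psi|_M$. Since $\psi|_F$ is $\tau$-invariant, $\varphi$ negates it. As $\varphi^3=1$, we get $2\psi|_F=0$. By (a), $2\psi|_M$ is killed by 3 and fixed by $\sigma$. It is also negated by $\sigma$, so it is zero. Thus $\psi|_M$ is $\sigma$-invariant in either case, and Lemma \ref{construction} applies.

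(2) By (a), the kernel $\ell$ of $H^1(M;\F)\to\HH$ is a line of even classes. So $\dim H^1(M;\F)=8$, which gives the upper bounds by \eqref{restrict}. Under \eqref{restrict}, $H^1(Y;\F_w)$ is an extension of $\{u\in L:\tau u=-u\}$ by $\ell$. Lemma \ref{lagrangian}(3) gives the lower bound.

(3) Let $D$ be the space of odd classes in $H^1(M;\F)$ whose restrictions to $F$ are $\varphi$-invariant. By \eqref{restrict} it lies in $H^1(Y;\F_w)$. By Lemma \ref{lagrangian}(2), restriction maps it isomorphically onto the span of $\alpha$ and $\gamma$. Now let $u\in H^1(Y;\F_w)$, so that $\tau$ negates $u|_F$. If $u|_M$ is odd, then $\varphi$ fixes $u|_F$ and $u\in D$. If $u|_M$ is even, then $\varphi$ negates $u|_F$, so $u|_F=0$ and $u\in\ell$.

(4) Let $b$ be an even class on $M$ that restricts to $\beta$. Since $\tau\beta=\beta$, it defines a class on $Y$, and this class extends to a character of $W(M)$ by (1). Let $u_\alpha,u_\gamma\in D$ restrict to $\alpha,\gamma$. The form in question is alternating, so we must show that $\langle b\cup u_\alpha\cup u_\gamma,[Y]\rangle\neq0$. We may compute in $\widetilde Y$, where the value is doubled.

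Removing a thin tubular neighborhood of the zero section of $(F\times D^2)/\varphi$ from $\widetilde W$ leaves a cobordism $Z=(T\times[0,1])\cup(M\times E)$ from $T$ to $\widetilde Y$. The deck transformation exchanges the two ends of $M\times E$ by $\sigma$. The class $b$ is untwisted and even, while $u_\alpha$ and $u_\gamma$ are twisted and odd. So each of the three pulls back to a class on $\widetilde Y$ that has the same restriction to the two ends of $M\times E$.

On $T$ take the pullback of $\beta_0$, an extension $\hat\alpha$ of $\alpha$, and the pullback of $\gamma_0$. These agree on $F$ with $b$, $u_\alpha$ and $u_\gamma$, so by Mayer--Vietoris we obtain three classes on $Z$. They restrict to our three classes on $\widetilde Y$, because a class in $H^1(\widetilde Y;\F)$ is determined by its restrictions to the two copies of $M$. Hence the triple product on $\widetilde Y$ equals the triple product on $T$, up to sign. Integrating over the circle fiber, this is $\pm e(\alpha)\langle\beta_0\cup\gamma_0,[\widetilde\Sigma]\rangle$, which is not zero.
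\end{proof}

\subsection*{Tying in knots}
We start with an estimate that holds for all rational homology balls.

\begin{lemma}\label{count}
Let $X$ be a rational homology ball with boundary $Y$, and let $r=r(X)$. Let $V$ be a local system of rank $d$ on $X$ over a field, and let $U$ be the image of $H^1(X;V)\to H^1(Y;V)$. Then
\begin{equation}\label{btwo}
\dim H^2(X;V)\leq d+2dr+\dim U .
\end{equation}
If $V$ is self-dual of rank one, then
\begin{equation}\label{half}
\dim H^1(Y;V)\leq 2\dim U+2r+1 .
\end{equation}
\end{lemma}

\begin{proof}
The group $H^1(X,Y;V)$ consists of the crossed homomorphisms $\pi_1(X)\to V$ that vanish on $\pi_1(Y)$. So its dimension is at most $dr$, and $\dim H^1(X;V)\leq dr+\dim U$. The group $H^3(X;V)$ is dual to $H^1(X,Y;V^*)$, so its dimension is at most $dr$ as well. The Euler characteristic with coefficients in $V$ is $d$, and \eqref{btwo} follows. The quotient $H^1(Y;V)/U$ injects into $H^2(X,Y;V)$, which is dual to $H^2(X;V^*)$. This gives \eqref{half}.
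\end{proof}

For a closed oriented 3-manifold $P$ with a character $\psi$, let $\rho(P,\psi)$ be the Casson--Gordon signature \cite{CG1}. If $P$ bounds a compact oriented 4-manifold $X$, smooth or topological, and $\psi$ extends over $X$, then
\begin{equation}\label{defect}
\rho(P,\psi)=\sign(X;\C_\psi)-\sign(X).
\end{equation}

To \emph{tie in} a knot $K$ along a curve $c\subset P$ means to replace a tubular neighborhood of $c$ by the exterior of $K$. The longitude of $K$ is glued to the meridian of $c$, and the meridian of $K$ to a longitude of $c$. The resulting manifold $P'$ has a degree one map to $P$ that is an isomorphism on homology, so $P$ and $P'$ have the same characters. Let $f_K(x)$ be the Levine--Tristram signature of $K$ at $e^{2\pi ix}$. If $e^{2\pi i\psi(c)}$ is not a root of the Alexander polynomial of $K$, then
\begin{equation}\label{satellite}
\begin{aligned}
\rho(P',\psi)&=\rho(P,\psi)+f_K(\psi(c)),\\
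\dim H^1(P';\C_\psi)&=\dim H^1(P;\C_\psi),
\end{aligned}
\end{equation}
with suitable sign conventions. The first formula is the usual satellite formula \cite{Litherland}; compare \cite[Lemma 2.3]{CHL}. It comes from gluing $P\times[0,1]$ to $S^3_0(K)\times[0,1]$ along solid tori, which gives a cobordism whose ordinary and twisted signatures vanish. The second holds because the exterior of $K$ and the solid torus have the same homology with coefficients in $\C_\psi$.

Given good pages $M_1,\dots,M_k$, put $Y^i=Y(M_i)$ and $Y=Y^1\#\cdots\#Y^k$. Let $w_i\in H^1(Y;\Z/2)$ be the class that equals $w$ on $Y^i$ and is zero on the other summands. For $I\subset\{1,\dots,k\}$ put $w_I=\sum_{i\in I}w_i$. Since $w_I$ vanishes on every $M_i$, a class in $H^1(Y;\F_{w_I})$ restricts to a class in $H^1(M_i;\F)$, well defined up to sign.

\begin{lemma}\label{forcing}
For every $k$ there are good pages $M_1,\dots,M_k$ such that the following holds for every rational homology ball $X$ with $\partial X=Y$ and $r(X)\leq k$. Let $\psi$ be either
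\begin{enumerate}
\item a character of $X$, or
\item a class in $H^1(X;\F_{w'})$, where $w'\in H^1(X;\Z/2)$ restricts to $w_I$ for some nonempty $I$.
\end{enumerate}
Then $\sigma(\psi|_{M_i})=\pm\psi|_{M_i}$ for every $i$.
\end{lemma}

\begin{proof}
Fix a good page $M$, and put $N=3|H_1(Y(M))|$ and $Y^\flat=\#^kY(M)$. Choose curves $c_1,\dots,c_s$ in the interior of $M$ that represent all the elements of $H_1(M;\Z/N)$ and whose images in $M/\sigma$ are disjoint and embedded. Let $K$ be the torus knot $T_{2,q}$ for a prime $q>2N$, and put $f=f_K$. The roots of its Alexander polynomial are the primitive $2q$-th roots of unity, so none is an $N$-th root of unity. On the upper half circle the signature jumps in the same direction at each root, and there is a root between any two consecutive $N$-th roots of unity. So for $x,y\in\frac1N\Z/\Z$,
\begin{equation}\label{separate}
f(x)=f(y)\quad\text{if and only if}\quad x=\pm y .
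\end{equation}

Let $n_{ij}$, for $i\leq k$ and $j\leq s$, be positive integers to be chosen below. Form $M_i$ from $M$ by tying in the connected sum of $n_{ij}$ copies of $K$ along each $c_j$, and its mirror image along $\sigma c_j$, equivariantly with respect to $\sigma$. Then $M_i$ is a page. It has an equivariant map to $M$ that is the identity on $F$ and an isomorphism on homology, so it is good.

Consider $Y^\flat$ and its double covers defined by the classes $w_I$. They have finitely many characters of order dividing $N$. Let $C$ bound $|\rho|$ and the twisted first Betti number for all of these, including the trivial characters. All our curves lift to these covers. So by \eqref{satellite}, $C$ also bounds the twisted first Betti numbers of $Y$ and its corresponding covers, whatever the $n_{ij}$ are.

In case (1) let $X'=X$ and $d=1$. In case (2) let $X'$ be the double cover defined by $w'$ and let $d=2$. In both cases $\psi$ defines a character of $X'$ whose restriction to $\partial X'$ has order dividing $N$. Apply \eqref{btwo} to the rank $d$ local systems on $X$ induced from $\C_\psi$ and from $\C$ on $X'$. Together with \eqref{defect}, this gives
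\[
|\rho(\partial X',\psi)|\leq 2(2+4k+C).
\]
Write $\psi_i=\psi|_{M_i}$. In case (2), each curve has two lifts, on which $\psi$ takes opposite values, and $f$ is an even function. So in both cases \eqref{satellite} says that the $\rho$-invariants of $\partial X'$ and of the corresponding cover of $Y^\flat$ differ by
\[
d\sum_{i,j}n_{ij}\bigl(f(\psi_i(c_j))-f(\psi_i(\sigma c_j))\bigr).
\]
Therefore this sum has absolute value at most $C'=3C+8k+4$. The constant $C'$ depends neither on $X$ nor on the $n_{ij}$.

Now order the pairs $(i,j)$, and choose each $n_{ij}$ larger than $C'$ plus $2\max|f|$ times the sum of the earlier ones. The differences of values of $f$ are integers, so they must all vanish. By \eqref{separate}, $\psi_i(\sigma c_j)=\pm\psi_i(c_j)$ for all $i$ and $j$. Thus $H_1(M_i;\Z/N)$ is the union of the kernels of $\sigma\psi_i-\psi_i$ and $\sigma\psi_i+\psi_i$. One of these kernels is the whole group.
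\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $k=12n$, and take the pages of Lemma \ref{forcing}. Put $Y_n=Y=Y^1\#\cdots\#Y^k$, and let $W_n$ be the boundary connected sum of the $W(M_i)$. Part (1) follows from Lemma \ref{construction}. For part (2), suppose that $X$ is a rational homology ball bounded by $Y$ with $r=r(X)<n$.

\smallskip
\emph{Step 1: untwisted classes that extend.} The characters of $Y$ that extend over $X$ form a group $A$ of order $|H_1(Y)|^{1/2}$, and the same is true for $W_n$ in place of $X$ \cite{CG2}. By Lemmas \ref{forcing} and \ref{properties}(1), every element of $A$ extends over $W_n$. So the two groups are equal. In particular $A$ contains the classes $w_i$. It also contains the classes $b_i\in H^1(Y;\F)$ that Lemma \ref{properties}(4) provides on the summands $Y^i$.

The kernel of $H^1(X;\Q/\Z)\to A$ is dual to $H_1(X,Y)$, so it is generated by $r$ elements. Apply the snake lemma to multiplication by a prime $p$. It shows that the restrictions of classes in $H^1(X;\Z/p)$ form a subspace of codimension at most $r$ in $\{a\in A:pa=0\}$. A subspace of dimension $t$ of a coordinate space contains a vector with at least $t$ nonzero coordinates. Hence there is a class $w'\in H^1(X;\Z/2)$ that restricts to $w_I$ with $|I|\geq k-r$. Likewise there is a class $b\in H^1(X;\F)$ that restricts to $\sum_{i\in J}\pm b_i$, where $J\subset I$ and
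\[
|J|\geq|I|-r\geq k-2r .
\]

\smallskip
\emph{Step 2: the twisted cohomology of $Y$ is large.} Let $V=\F_{w'}$. By Mayer--Vietoris, the restriction map
\[
H^1(Y;V)\longrightarrow\bigoplus_{i=1}^kH^1(Y^i;V)
\]
is onto, and its kernel has dimension $|I|-1$. Here $V$ restricts to $\F_w$ on $Y^i$ if $i\in I$, and to $\F$ otherwise. Put $S=\sum_{i\notin J}\dim H^1(Y^i;V)$. Lemma \ref{properties}(2) gives $S\leq16r$ and
\begin{equation}\label{lower}
\dim H^1(Y;V)\geq5|J|+S+|I|-1 .
\end{equation}

\smallskip
\emph{Step 3: few twisted classes extend.} Let $U$ be the image of $H^1(X;V)$ in $H^1(Y;V)$. For $u\in U$ write $u_i$ for its restriction to $Y^i$. For $i\in J$, let $D_i$ and $\ell_i$ be the plane and the line of Lemma \ref{properties}(3). By Lemma \ref{forcing}, the subspace $U_i=\{u_i:u\in U\}$ lies in $D_i\cup\ell_i$, so it lies in one of the two. Let $J_1$ be the set of $i\in J$ with $U_i\subset D_i$.

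For $u,u'\in U$, the class $b\cup u\cup u'$ extends over $X$, so it vanishes on $[Y]$. The pinch map from $Y$ to the wedge of the $Y^i$ is an isomorphism on fundamental groups, so triple products add over the summands. Thus
\[
\sum_{i\in J}\pm\langle b_i\cup u_i\cup u_i',[Y^i]\rangle=0 .
\]
The terms with $i\notin J_1$ vanish, since an alternating form is zero on a line. By Lemma \ref{properties}(4), the remaining terms define a symplectic form on $\bigoplus_{i\in J_1}D_i$. The projection of $U$ to this space is isotropic, so it has dimension at most $|J_1|$. Each $i\in J\setminus J_1$ contributes at most one more dimension. Hence
\begin{equation}\label{upper}
\dim U\leq|J|+S+|I|-1 .
\end{equation}

\smallskip
Substituting \eqref{lower} and \eqref{upper} in \eqref{half} gives
\[
3|J|\leq S+|I|+2r .
\]
The left side is at least $3k-6r$, and the right side is at most $k+18r$. So $k\leq12r$, that is, $r\geq n$. This contradiction proves the theorem.
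\end{proof}

\section{Handle decompositions}\label{handles}

The ball $W(M)$ has a handle decomposition with a single 3-handle. Indeed, $B$ is a disk bundle over a surface, so it is built from handles of index at most two. The 3-manifold $M/\sigma$ is built from a collar of its boundary by attaching 1-handles, 2-handles and one 3-handle. In the interval bundle $(M\times E)/\sigma$, each of these thickens to a 4-dimensional handle of the same index. So $W_n$ can be built with $12n$ 3-handles. The least number of 3-handles in a rational homology ball bounded by $Y_n$ therefore lies between $n$ and $12n$.

Homologically, all of these 3-handles cancel against 2-handles. This gives the corollary.

\begin{proof}[Proof of Corollary \ref{cobordism}]
Choose a handle decomposition of $W_n$ with no 4-handles, and let $C_*$ be its chain complex. Since $H_1(W_n,Y_n)=0$ and $W_n$ is a rational homology ball, duality gives $H_2(W_n)=H_3(W_n)=0$. So $\partial_3$ maps $C_3$ isomorphically onto $\ker\partial_2$, which is a direct summand of $C_2$. After sliding 2-handles we may assume that this summand is spanned by some of the 2-handles.

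Let $W'$ be the union of the 0-handles, the 1-handles and the other 2-handles. Then $H_*(W_n,W')=0$. Hence $W'$ is a rational homology ball without 3-handles, and the closure of $W_n\setminus W'$ is an integral homology cobordism between $Y_n$ and $\partial W'$.
\end{proof}

\end{document}
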